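\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,text={155mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rhot}{\rho^{(2)}}
\newcommand{\gsm}{g_4^{\mathrm{sm}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Highly solvable knots with large four-genera]{Knots with large four-genera at every depth of the solvable and bipolar filtrations}
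\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all positive integers $h$ and $g$, we construct an $h$-solvable and $h$-bipolar knot that bounds a smoothly embedded grope of height $h+2$ in $D^4$ and has topological $4$-genus exactly $g$. This answers a question of Cha, which Cha, Miller and Powell had settled for $h\le 2$. Moreover, for each $\varepsilon>0$ we find a free abelian group of infinite rank, consisting of such knots, on which the $4$-genus agrees with the $\ell^1$-norm up to a factor of $1-\varepsilon$. The lower bound persists after adding any $(h.5)$-solvable knot. The proof combines $L^{(2)}$-signature defects with rank functions on the group rings of solvable groups.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$4$-genus} $g_4(K)$ of a knot $K\subset S^3$ is the least genus of a compact, oriented, locally flat surface in $D^4$ bounded by $K$. Allowing only smooth surfaces gives the smooth $4$-genus $\gsm(K)\ge g_4(K)$. A knot with $g_4(K)=0$ is called \emph{slice}, and the $4$-genus is the most direct measure of how far a knot is from being slice.

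A second measure is due to Cochran, Orr and Teichner~\cite{COT03}, who filtered the concordance group by the subgroups $\cF_h$ of \emph{$h$-solvable} knots, $h\in\frac12\Z_{\ge0}$. The zero surgery of such a knot bounds a $4$-manifold that resembles a slice disc exterior down to the $h$th term of the derived series of its fundamental group. The geometric counterpart is a \emph{grope}: a knot that bounds an embedded framed grope of height $h+2$ in $D^4$ is $h$-solvable. In the smooth category, the \emph{$h$-bipolar} knots of Cochran, Harvey and Horn~\cite{CHH13} also evade many of the obstructions from gauge theory and Floer homology. Cha asked whether a knot can be close to slice by the second measure and far from slice by the first.

\begin{quest}[{\cite[Remark~5.6]{Cha08}}]\label{q:main}
Given $h$, is the $4$-genus unbounded on the set of $h$-solvable knots?
\end{quest}

Classical signatures give a positive answer for $h=0$. The case $h=1$ follows from Gilmer's bound using Casson-Gordon invariants~\cite{Gil82}, or from Cha's bound using metabelian $L^{(2)}$-signatures~\cite{Cha08}. Cha, Miller and Powell~\cite{CMP21} settled the case $h=2$, with examples that are also $2$-bipolar and bound gropes of height four. They conjectured that the answer is always positive. To our knowledge no case with $h\ge3$ was known. Horn~\cite{Hor11} obtained genus bounds at every depth, but only for surfaces that extend to a grope of the given height. We answer Question~\ref{q:main} in full.

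\begin{thm}\label{thm:main}
For all integers $h,g\ge1$ there is a knot $K$ that is $h$-solvable and $h$-bipolar, bounds a smoothly embedded framed grope of height $h+2$ in $D^4$, and satisfies
\[ g_4(K)=\gsm(K)=g. \]
\end{thm}

The knots of~\cite{CMP21} are connected sums of increasingly complicated summands. In contrast, our bounds apply to the multiples of a single knot, and indeed to a subgroup of infinite rank. We write $aK$ for the connected sum of $a$ copies of $K$, using the concordance inverse $-K$ when $a<0$.

\begin{thm}\label{thm:norm}
Let $h\ge1$ be an integer and let $0<\varepsilon<1$. There are knots $K_1,K_2,\dots$ of Seifert genus two, each of which is $h$-solvable and $h$-bipolar and bounds a smoothly embedded framed grope of height $h+2$ in $D^4$, with the following property. For every $K=a_1K_1\#\cdots\#a_sK_s$ and every $(h.5)$-solvable knot $L$,
\[
 (1-\varepsilon)\sum_i|a_i|\le g_4(K\#L)
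 \qquad\text{and}\qquad
 \gsm(K)\le\sum_i|a_i|.
\]
\end{thm}

Theorem~\ref{thm:main} follows by taking $\varepsilon<1/g$ and $K=gK_1$. Theorem~\ref{thm:norm} says that $\cF_h/\cF_{h.5}$, with the norm induced by the $4$-genus, contains almost isometric copies of $(\Z^\infty,\ell^1)$. In particular, Livingston's \emph{stable $4$-genus} $\lim_n g_4(nK)/n$~\cite{Liv10} lies between $1-\varepsilon$ and $1$ for each $K_i$. Casson-Gordon invariants can detect positive stable $4$-genus~\cite{Liv10,Ilt20}, but we know of no earlier $2$-solvable example.

Cha, Miller and Powell further conjectured that the multiples of any $h$-solvable knot of infinite order have unbounded $4$-genera~\cite[Conjecture~1.3]{CMP21}. We confirm this for a large class of iterated satellites. Let $\rho_0(J)$ be the average of the Tristram-Levine signature function of $J$ over the circle.

\begin{thm}\label{thm:iterated}
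Let $P$ be a knot whose Alexander polynomial vanishes at some root of unity. Let $\eta$ be an unknotted curve, having linking number zero with $P$, that generates the rational Alexander module of $P$. For each $h\ge1$ there are constants $C,c>0$ such that the $h$-fold iterated satellite $P^h(J)$ along $\eta$ satisfies $g_4(nP^h(J))\ge cn$ for all $n\ge1$, whenever $|\rho_0(J)|\ge C$.
\end{thm}

These knots are $h$-solvable when $P$ is slice and $J$ has Arf invariant zero.

\subsubsection*{Summary of the construction and proof}
We start from a genus two ribbon knot whose Alexander module is a sum of two copies of $\Q[t^{\pm1}]/(t^2-t+1)$. We iterate a satellite operation on this knot $h$ times, taking connected sums between the stages, and use large sums of trefoils as the innermost companions. A genus $g$ surface bounded by the resulting knot $K$ gives a $4$-manifold $W$ with $b_2(W)=2g$, bounded by the zero surgery $M_K$. As in~\cite{Cha08}, the $L^{(2)}$ $\rho$-invariant of $M_K$ associated with a suitable solvable quotient of $\pi_1(W)$ has absolute value at most $4g$. As in~\cite{CT07,CHL09}, this invariant is large if enough meridians of the innermost companions survive in the quotient. The problem is to make them survive when $g>0$. We do this one stage at a time, showing that if many meridians survive at one stage, then many survive at the next.

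\subsubsection*{Rank functions: comparison with earlier methods}
The arguments of~\cite{Gil82,Cha08,CMP21} rest on the principle that a $4$-manifold with small second Betti number cannot kill a homology module that needs many generators. They count generators over commutative principal ideal domains, and this limits the depth that they reach.

We retain the poly-torsion-free-abelian coefficient groups $\Gamma$ of~\cite{COT03}, but we measure modules by passing to a quotient of $\Gamma$ in which the surviving meridians $x$ have order six. There $x^2-x+1$ annihilates one third of the regular representation, so $\Q\Gamma/\Q\Gamma(x^2-x+1)$ acquires dimension $1/3$, and this dimension is additive. The quotient has both $2$-torsion and $3$-torsion. Thus the amenable signature theorem of Cha and Orr~\cite{CO12} does not apply to it, and we have no control over the homology of the corresponding cover of $W$. No such control is needed. We use the quotient only to evaluate the rank of one matrix of intersection numbers, which is defined over $\Q\Gamma$, and passing to the quotient cannot increase that rank.

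\subsubsection*{What remains open}
We do not prove \cite[Conjecture~1.3]{CMP21} in general. The root of unity in Theorem~\ref{thm:iterated} is essential to our argument, which therefore does not cover the iterated satellites of $9_{46}$ studied in~\cite{CHL09}. We do not know whether Theorem~\ref{thm:norm} holds with $\varepsilon=0$. Since our obstructions are topological, they say nothing about the smooth $4$-genera of topologically slice bipolar knots \cite[Question~1.4]{CMP21}.

\subsubsection*{Organization of the paper}
Sections~\ref{sec:filtrations} and~\ref{sec:L2} collect what we need about the filtrations and $\rho$-invariants, and Section~\ref{sec:rank} constructs the rank functions. Section~\ref{sec:statement} states a general lower bound, Theorem~\ref{thm:general}, and applies it to our examples. Section~\ref{sec:size} contains the key homological estimate, which is used in Section~\ref{sec:proof} to prove Theorem~\ref{thm:general}. Section~\ref{sec:gropes} constructs the gropes.

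\section{The solvable and bipolar filtrations}\label{sec:filtrations}

Manifolds are compact and oriented, and $4$-manifolds are topological unless stated otherwise. We write $E_K$, $M_K$ and $\mu_K$ for the exterior, the zero surgery and a meridian of a knot $K$, and $U$ for the unknot. Put $\Lambda=\Q[t^{\pm1}]$ and $\cA(K)=H_1(E_K;\Lambda)$. Modules are left modules, and matrices act on row vectors from the right.

The derived series of a group $\pi$ is denoted by $\pi^{(j)}$. The \emph{rational derived series} is given by $\pi_r^{(0)}=\pi$ and $\pi_r^{(j+1)}=\ker\bigl(\pi_r^{(j)}\to H_1(\pi_r^{(j)};\Q)\bigr)$. It is preserved by homomorphisms, and $\pi^{(j)}\subset\pi_r^{(j)}$. For $\pi=\pi_1(W)$ we put
\[
 \Gamma_j=\Gamma_j(W)=\pi/\pi_r^{(j)},\qquad
 B_j=\pi_r^{(j)}/\pi_r^{(j+1)}=H_1(W;\Z\Gamma_j)/(\Z\text{-torsion}).
\]
Thus $B_j$ is a torsion-free abelian normal subgroup of $\Gamma_{j+1}$, and its $\Z\Gamma_j$-submodules are also normal in $\Gamma_{j+1}$. The group $\Gamma_j$ is poly-torsion-free-abelian (PTFA), and $\Gamma_j^{(j)}=1$. For a PTFA group $\Gamma$, the ring $\Q\Gamma$ is an Ore domain~\cite[Proposition~2.5]{COT03}. We denote its skew field of fractions, which is flat over $\Q\Gamma$, by $\cK$.

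A knot $K$ is \emph{$h$-solvable} if $M_K$ bounds a spin $4$-manifold $W$ as follows. The map $H_1(M_K)\to H_1(W)$ is an isomorphism, and $H_2(W)$ has a basis of embedded framed surfaces, arranged in disjoint pairs that meet transversely once, whose fundamental groups map into $\pi_1(W)^{(h)}$. The knot is \emph{$(h.5)$-solvable} if, in addition, the group of one surface from each pair maps into $\pi_1(W)^{(h+1)}$. Our lower bounds apply to the following more general manifolds. Let $\lambda_j$ denote the intersection form on $H_2(W;\Z[\pi/\pi^{(j)}])$.

\begin{defn}\label{def:filling}
Let $h\ge1$ and $g\ge0$ be integers. An \emph{$(h,g)$-filling} of a knot $K$ is a connected $4$-manifold $W$ with $\partial W=M_K$ such that the following hold, where $\pi=\pi_1(W)$.
\begin{enumerate}[(1)]
\item The map $H_1(M_K)\to H_1(W)$ is an isomorphism.
\item For some $k\ge0$ we have $b_2(W)=2g+2k$, and there are classes
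\[ \ell_1,\dots,\ell_k\in H_2(W;\Z[\pi/\pi^{(h+1)}]),\qquad \ell'_1,\dots,\ell'_k\in H_2(W;\Z[\pi/\pi^{(h)}]) \]
with $\lambda_{h+1}(\ell_a,\ell_b)=0$ and $\lambda_h(\ell_a,\ell'_b)=\delta_{ab}$.
\end{enumerate}
\end{defn}

An $(h.5)$-solvable knot has an $(h,0)$-filling, whether one uses the definition above or the algebraic one in~\cite{COT03}. Condition (1) and duality give $H_3(W;\Q)=0$, so $b_2(W)=\chi(W)$. Classes as in (2) push forward, together with their intersection numbers, under codimension zero inclusions.

\begin{lem}\label{lem:exist}
If $L$ is $(h.5)$-solvable and $g_4(K\#L)=g$, then $K$ has an $(h,g)$-filling.
\end{lem}

\begin{proof}
By \cite[Proposition~5.1]{Cha08}, or the proof of \cite[Proposition~9.1]{CMP21}, $M_{K\#L}$ bounds a $4$-manifold $V$ with $b_2(V)=2g$ such that $H_1(M_{K\#L})\to H_1(V)$ is an isomorphism. Let $W_L$ be an $(h,0)$-filling of $L$, with $b_2(W_L)=2k$. Let $X$ be the usual cobordism from $M_K\sqcup M_L$ to $M_{K\#L}$, built from one $1$-handle and one $2$-handle that identifies the meridians. Then $\chi(X)=0$, and each boundary component of $X$ includes by an isomorphism on $H_1$. The union $V\cup X\cup -W_L$ satisfies (1) by Mayer-Vietoris and has Euler characteristic $2g+2k$. Up to sign, the classes required in (2) come from $W_L$.
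\end{proof}

\begin{lem}\label{lem:surgery}
Let $W$ be an $(h,g)$-filling of $K$ and let $\gamma_1,\dots,\gamma_s$ be null-homologous loops in $M_K$. Then there is an $(h,g+s)$-filling $W'$ of $K$ and a homomorphism $\pi_1(W)\to\pi_1(W')$, compatible with the inclusions of $M_K$, that kills the $\gamma_i$.
\end{lem}

\begin{proof}
Add a collar to $W$ and perform surgery on disjoint copies of the $\gamma_i$ inside the collar. This preserves $H_1$ and raises $\chi$ by $2s$. The classes in (2) push forward from $W$.
\end{proof}

The next lemma is a special case of \cite[Propositions~2.9, 2.11 and~4.3]{COT03}. For its last assertion, note that the $\ell_a$ are independent in $H_2(W;\Q)$ because they have duals.

\begin{lem}\label{lem:betti}
Let $W$ be an $(h,g)$-filling of $K$ and let $\Gamma=\Gamma_j(W)$ with $1\le j\le h+1$. Then $H_*(M_K;\cK)=0$, so the intersection form on $H_2(W;\cK)$ is nonsingular. Moreover $\dim_\cK H_2(W;\cK)=2g+2k$, and $\ell_1,\dots,\ell_k$ are linearly independent in $H_2(W;\cK)$.
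\end{lem}

Given a knot $P$ and an unlink $\eta_1\cup\dots\cup\eta_u$ in its complement, the \emph{satellite} $P(L_1,\dots,L_u)$ is formed by replacing a tubular neighborhood of each $\eta_i$ by $E_{L_i}$. The gluing matches $\mu_{L_i}$ with the zero-framed longitude of $\eta_i$, and the zero-framed longitude of $L_i$ with the meridian of $\eta_i$. If $P$ is slice, each $\eta_i$ lies in $\pi_1(M_P)^{(h)}$, and each $L_i$ has Arf invariant zero, then the satellite is $h$-solvable~\cite[Proposition~3.1]{COT04}.

A knot is \emph{$h$-positive} if it bounds a smooth disc $D$ in a smooth, simply connected $4$-manifold $V$ with boundary $S^3$, such that $H_2(V)$ has a basis of disjoint surfaces in $V\smallsetminus D$ of self-intersection $+1$ whose groups map into $\pi_1(V\smallsetminus D)^{(h)}$. Replacing $+1$ by $-1$ defines \emph{$h$-negative}, and a knot with both properties is \emph{$h$-bipolar}. These classes are closed under connected sum. The right-handed trefoil is $0$-positive and its mirror image is $0$-negative. We will use the following case of \cite[Proposition~3.3]{CHH13}.

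\begin{prop}\label{prop:positive}
Let $P$ be smoothly slice and let $\eta$ be an unknotted curve having linking number zero with $P$. If $J$ is $j$-positive, then $P(J)$ is $(j+1)$-positive. The same holds for negativity.
\end{prop}

\section{$L^{(2)}$-signature invariants}\label{sec:L2}

To a closed $3$-manifold $M$ and a homomorphism $\phi\colon\pi_1(M)\to\Gamma$, Cheeger and Gromov~\cite{CG85} associated a real number $\rhot(M,\phi)$. When $\phi$ extends over a $4$-manifold $W$ with boundary $M$, it equals $\sigma^{(2)}_\Gamma(W)-\sigma(W)$, the difference between the $L^{(2)}$-signature and the ordinary signature. For PTFA $\Gamma$, the $L^{(2)}$-signature is an invariant of the hermitian form on $H_2(W;\cK)$. It is additive, vanishes on metabolic forms, and is bounded in absolute value by the dimension; see \cite[Section~5]{COT03}. The following bound combines arguments of~\cite{COT03} and~\cite{Cha08}.

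\begin{prop}\label{prop:upper}
Let $W$ be an $(h,g)$-filling of $K$ and let $\phi\colon\pi_1(M_K)\to\Gamma_{h+1}(W)$ be induced by inclusion. Then $|\rhot(M_K,\phi)|\le4g$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:betti}, the form on $H_2(W;\cK)$ is nonsingular of dimension $2g+2k$ and has a totally isotropic subspace of dimension $k$. It is therefore the orthogonal sum of a metabolic form and a form of dimension $2g$, so $|\sigma^{(2)}_\Gamma(W)|\le2g$. The $\ell_a$ and $\ell'_a$ span a nonsingular metabolic subspace of $H_2(W;\Q)$ of dimension $2k$, so $|\sigma(W)|\le2g$ too.
\end{proof}

We need two more results. The first is Cha's linear version of the Cheeger-Gromov bound. Let $c(K)$ be the crossing number of $K$.

\begin{thm}[{\cite[Theorem~1.9]{Cha16}}]\label{thm:CG}
There is a universal constant $C_0$ such that $|\rhot(M_K,\phi)|\le C_0\,c(K)$ for every knot $K$ and every $\phi$.
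\end{thm}

\begin{prop}[{\cite[Lemma~2.3]{CHL09}; see also \cite[Section~4]{CMP21}}]\label{prop:additivity}
Let $K=P(J_1,\dots,J_u)$ be a satellite along curves lying in $\pi_1(M_P)^{(h)}$. Let $\phi\colon\pi_1(M_K)\to\Gamma$, where $\Gamma$ is PTFA and $\Gamma^{(h+1)}=1$. Then for some $\phi'\colon\pi_1(M_P)\to\Gamma$,
\[ \rhot(M_K,\phi)=\rhot(M_P,\phi')+\sum_{\{i\,\mid\,\phi(\mu_{J_i})\ne1\}}\rho_0(J_i). \]
\end{prop}

\section{Rank functions on solvable group rings}\label{sec:rank}

From now on we fix an integer $d\ge2$. Let $\Phi$ be the $d$th cyclotomic polynomial and put $\theta=(\deg\Phi)/d$. For Theorem~\ref{thm:norm} we will take $d=6$, so that $\Phi=t^2-t+1$ and $\theta=1/3$. For a matrix $X$ over $\Q\Gamma$, let $X^*$ be its conjugate transpose under the involution $\gamma\mapsto\gamma^{-1}$.

\begin{defn}\label{def:rank}
Let $\Gamma$ be PTFA. A \emph{Sylvester rank function} on $\Q\Gamma$ assigns a real number $\rk X\ge0$ to each finite matrix over $\Q\Gamma$, so that $\rk(0)=0$, $\rk(1)=1$, $\rk(XY)\le\min\{\rk X,\rk Y\}$, and
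\[ \rk\begin{pmatrix}X&Z\\0&Y\end{pmatrix}\ge\rk X+\rk Y, \]
with equality when $Z=0$. We call it \emph{admissible} if the following also hold.
\begin{enumerate}
\item[(A1)] $\rk X\le\rank_\cK X$ for all $X$.
\item[(A2)] $\rk X^*=\rk X$ for all $X$.
\item[(A3)] $\rk(1-pa)=1$ for every prime $p$ and every $a\in\Z\Gamma$.
\end{enumerate}
\end{defn}

By a theorem of Malcolmson~\cite[Theorem~4]{Mal80}, a Sylvester rank function gives a well-defined dimension for finitely presented modules, namely
\[ \dim\coker X=(\text{number of columns of }X)-\rk X. \]
This dimension is additive under direct sums and does not increase under surjections. We also need Frobenius's inequality in this setting.

\begin{lem}\label{lem:frobenius}
For any Sylvester rank function and any block matrix,
\[ \rk\begin{pmatrix}D&Y\\Z&A\end{pmatrix}+\rk D\ \ge\ \rk\begin{pmatrix}D\\Z\end{pmatrix}+\rk\begin{pmatrix}D&Y\end{pmatrix}. \]
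\end{lem}

\begin{proof}
Invertible row and column operations, which preserve $\rk$, transform
\[
\begin{pmatrix}D&Y&0\\Z&A&0\\0&0&D\end{pmatrix}
\quad\text{into}\quad
\begin{pmatrix}D&D&Y\\Z&Z&A\\0&D&Y\end{pmatrix}.
\]
The second matrix is block triangular, with the two matrices on the right of the inequality as its diagonal blocks.
\end{proof}

We use two kinds of admissible rank function.

\begin{lem}\label{lem:cyclic}
Let $\Gamma=\langle t\rangle\cong\Z$ and $\zeta=e^{2\pi i/d}$. Then $\rk X=\rank_\C X(\zeta)$ is an admissible rank function, and $\dim\Lambda/(\Phi)=1$.
\end{lem}

\begin{proof}
Evaluation cannot increase rank, and $|\zeta|=1$, so (A1) and (A2) hold. Condition (A3) holds because $1/p$ is not an algebraic integer. Finally, $\Phi(\zeta)=0$.
\end{proof}

\begin{prop}\label{prop:folner}
Let $\Gamma$ be a countable PTFA group and let $N$ be an abelian normal subgroup. There is an admissible rank function on $\Q\Gamma$ such that
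\[ \dim\bigl(\Q\Gamma/\Q\Gamma\,\Phi(x)\bigr)=\theta \]
for every $x\in\Gamma$ whose image in $\Gamma/N$ has order $d$.
\end{prop}

The construction by F\o lner sets is standard; see \cite{AOP02,Ele03}. Inequalities like (A1) go back to Strebel~\cite{Str74}, and related comparisons appear in \cite[Section~8]{JL20}. We give a direct proof.

\begin{proof}
The group $\ol\Gamma=\Gamma/N$ is countable and solvable, hence amenable. Choose nonempty finite sets $F_i\subset\ol\Gamma$ with $|F_i\gamma\smallsetminus F_i|=o(|F_i|)$ for each $\gamma\in\ol\Gamma$. Let $X$ be an $a\times b$ matrix over $\Q\Gamma$, with image $\ol X$ over $\Q\ol\Gamma$. For finite $F\subset\ol\Gamma$, let $X_F\colon\Q[F]^a\to\Q[F]^b$ be right multiplication by $\ol X$ followed by the coordinate projection onto $\Q[F]^b$. Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers and set
\[ \rk X=\lim_{i\to\mathcal U}\frac{\rank_\Q X_{F_i}}{|F_i|}. \]

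The maps $(XY)_F$ and $X_FY_F$ agree on the basis vectors given by those $f\in F$ for which $f\gamma\in F$ for all $\gamma$ in the support of $\ol X$. For $F=F_i$ their difference therefore has rank $o(|F_i|)$. The Sylvester axioms now follow from the same properties of rational matrices. The matrix $(X^*)_F$ is the transpose of $X_F$, which gives (A2). For $y\in\Z\Gamma$, the integer matrix $(1-py)_F$ is the identity modulo $p$, so it is nonsingular. This gives (A3).

To prove (A1), let $e=\rank_\cK X$. Factor $X$ through $\cK^e$ and clear denominators, to obtain $Xs=YZ$ with $0\ne s\in\Q\Gamma$ and with $Y$, $Z$ matrices over $\Q\Gamma$ of sizes $a\times e$ and $e\times b$. Let $V_F\subset\Q\Gamma$ be the span of the preimage of $F$ in $\Gamma$. This is a free left module of rank $|F|$ over $\Q N$, which is a commutative domain because $N$ is torsion-free abelian. Right multiplication by $X$ is a $\Q N$-linear map $V_F^a\to V_{F'}^b$, for a suitable finite set $F'\supset F$. Applying the augmentation $\Q N\to\Q$ to its matrix gives right multiplication by $\ol X$ on $\Q[F]^a$. Neither specialization nor projection increases rank, and right multiplication by $s$ is injective and $\Q N$-linear. Hence
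\[
 \rank_\Q X_F\le\rank_{\Q N}(V_F^aX)=\rank_{\Q N}(V_F^aYZ)\le\rank_{\Q N}(V_F^aY)\le e\,|F\Sigma|,
\]
where $\Sigma\subset\ol\Gamma$ is the image of the support of $Y$. Since $|F_i\Sigma|\le|F_i|+o(|F_i|)$, we get $\rk X\le e$.

Finally, suppose that the image $\ol x$ of $x$ has order $d$. All but $o(|F_i|)$ elements of $F_i$ lie in cosets $f\langle\ol x\rangle$ that are contained in $F_i$. On the span of such a coset, $\Phi(x)$ acts as $\Phi$ does on $\Q[t]/(t^d-1)$, with nullity $\deg\Phi$. Thus $\rk\Phi(x)=1-\theta$.
\end{proof}

\section{The general lower bound and examples}\label{sec:statement}

\begin{defn}
A \emph{pattern} is a knot $P$ together with an unlink $\eta_1\cup\dots\cup\eta_u$ in its complement, each component of which has linking number zero with $P$. It has \emph{rank at least $m$} if the $\eta_i$ generate $\cA(P)$ and $\cA(P)$ surjects onto $(\Lambda/(\Phi))^m$.

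A \emph{satellite tree of height $1$} is a pattern, and its \emph{leaves} are the curves $\eta_i$. A \emph{satellite tree of height $h+1$} is a pattern, called the \emph{top pattern}, with a satellite tree of height $h$ attached to each of its curves. Its leaves are the leaves of the attached trees.
\end{defn}

Assigning a knot to each leaf of a tree $T$ of height $h$, and performing the satellite operations, produces a knot $K$. We call $K$ its own \emph{level $0$ companion}. For $k<h$, each level $k$ companion has the form $L=P(L_1,\dots,L_u)$ with $P$ a pattern of $T$. We call the $L_i$ the \emph{children} of $L$; they are \emph{level $k+1$ companions}. Companions are indexed by their positions in the tree, and those of level $h$ are the knots assigned to the leaves. There are inclusions $E_{L_i}\subset E_L\subset M_K$, and the exteriors of distinct companions of the same level are disjoint. Assigning the unknot to every leaf gives the \emph{seed} $R_T$. We record three standard facts.

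\begin{enumerate}
\item[(T1)] If $L=P(L_1,\dots,L_u)$, there is an isomorphism $\cA(L)\cong\cA(P)$ taking $\mu_{L_i}$ to $\eta_i$.
\item[(T2)] If $L$ has level $k$, then $\pi_1(E_L)$ maps into $\pi_1(M_K)^{(k)}$.
\item[(T3)] The leaves form an unlink in the complement of $R_T$ and lie in $\pi_1(M_{R_T})^{(h)}$, and $K$ is the satellite of $R_T$ along the leaves.
\end{enumerate}

Fact (T1) holds by Mayer-Vietoris, because the $\eta_i$ lift to the infinite cyclic cover and each $E_{L_i}$ is a homology solid torus. For (T2), the group $\pi_1(E_{L_i})$ is normally generated by $\mu_{L_i}$, which is null-homologous in $E_L$, so $\pi_1(E_{L_i})$ maps into $\pi_1(E_L)^{(1)}$. Fact (T3) follows by induction from (T2) and the observation that the $E_{L_i}$ are standardly embedded in disjoint balls.

Trees of equal height can be added by taking the connected sum of their top patterns, and ranks add under this operation. Replacing every pattern in $T$ by its reversed mirror image gives a tree $-T$ with the same ranks.

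\begin{thm}\label{thm:general}
Let $T$ be a satellite tree of height $h$ whose top pattern has rank at least $m_0\ge1$ and whose other patterns have rank at least $m\ge1$. Put
\[ q=\frac{2}{\theta m},\qquad \kappa=\frac{m_0}{2(1+q+\dots+q^{h-1})}. \]
For each $0<\delta\le1$ there is a constant $C\ge1$ with the following property. Let $J_1,\dots,J_s$ be knots such that the numbers $w_j=|\rho_0(J_j)|$, with $w_0=0$, satisfy
\begin{equation}\label{eq:growth}
 w_j\ge2^jC(1+w_{j-1})\qquad\text{for }1\le j\le s.
\end{equation}
Let $K$ be a connected sum of $n$ knots, each obtained from $T$ or $-T$ by assigning one of the $J_j$ to every leaf. If $K$ has an $(h,g)$-filling, then $g\ge(\kappa-\delta)n$.
\end{thm}

We prove this in Section~\ref{sec:proof}. First we deduce the theorems of the introduction.

\subsection{Example 1: iterating one pattern}

\begin{proof}[Proof of Theorem~\ref{thm:iterated}]
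Let $d$ be the order of a root of unity at which the Alexander polynomial of $P$ vanishes. Then $d\ge2$, and $(P,\eta)$ is a pattern of rank at least one. Let $T$ be the chain of $h$ copies of this pattern. Apply Theorem~\ref{thm:general} with $m_0=m=s=1$ and $\delta=\kappa/2$. By Lemma~\ref{lem:exist}, we get $g_4(nP^h(J))\ge\kappa n/2$ whenever $|\rho_0(J)|\ge2C$.
\end{proof}

\subsection{Example 2: solvable and bipolar knots}\label{sec:example}

Now let $d=6$. Begin with the standard genus two Seifert surface for the unknot, viewed as a disc with four untwisted bands. Let $\alpha_1,\alpha_2,\beta_1,\beta_2$ be the curves running once over the bands, where $\alpha_i$ meets $\beta_i$ once and the other pairs are disjoint. Both $\alpha_1\cup\alpha_2$ and $\beta_1\cup\beta_2$ are unlinks on which the surface induces the zero framing. Clasping an $\alpha$-band with a $\beta$-band does not affect this property, and it changes the two corresponding entries of the Seifert matrix by the same amount $\pm1$. After three such clasps we obtain a surface $F$ whose Seifert matrix $V$ is as follows:
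\[
V=\begin{pmatrix}0&0&0&1\\0&0&-1&1\\-1&-1&0&0\\1&0&0&0\end{pmatrix},
\qquad
tV-V^T=\begin{pmatrix}0&0&1&t-1\\0&0&1-t&t\\-t&1-t&0&0\\t-1&-1&0&0\end{pmatrix}.
\]
Let $R=\partial F$, and let $\eta^+$ and $\eta^-$ be small circles around the $\alpha_1$-band and the $\beta_1$-band. Write $R(L,L')$ for the satellite with companion $L$ along $\eta^+$ and companion $L'$ along $\eta^-$.

\begin{lem}\label{lem:R}
The pattern $(R,\eta^+,\eta^-)$ has rank at least two. For all knots $L$ and $L'$, the knots $R(U,L')$ and $R(L,U)$ are smoothly slice, while $R(L,L')$ has Seifert genus two and smooth $4$-genus at most one.
\end{lem}

\begin{proof}
The matrix $tV-V^T$ presents $\cA(R)$, with the circles around the four bands as generators. Each of its two nonzero blocks has determinant $\Phi$ and has units on its diagonal. So each block presents $\Lambda/(\Phi)$, and either of its two generators suffices to generate. Hence $\cA(R)\cong(\Lambda/(\Phi))^2$, with generators $\eta^+$ and $\eta^-$.

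The satellite operation ties the $\alpha_1$-band into $L$ and the $\beta_1$-band into $L'$, without changing the Seifert matrix. This gives a genus two Seifert surface, which is minimal because the Alexander polynomial is $\Phi^2$. The curve $\alpha_2$ is still a zero-framed unknot, and compressing along it in $D^4$ gives a surface of genus one. If $L=U$, then $\alpha_1\cup\alpha_2$ is still a zero-framed unlink, and compressing along both curves gives a slice disc. If $L'=U$, use $\beta_1\cup\beta_2$ instead.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Fix an integer $r\ge6/\varepsilon$. For knots $J^+$ and $J^-$, define $X_k=X_k(J^+,J^-)$ by
\begin{equation}\label{eq:X}
 X_1=R(J^+,J^-),\qquad X_{k+1}=R(rX_k,rX_k).
\end{equation}
Then $X_h$ is obtained from a tree $T$ of height $h$ by assigning $J^+$ or $J^-$ to each leaf. The top pattern of $T$ is $R$, and every other pattern is a sum of $r$ copies of $R$. So we may take $m_0=2$ and $m=2r$ in Theorem~\ref{thm:general}, giving
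\[ q=3/r\le\varepsilon/2,\qquad\kappa\ge1-q\ge1-\varepsilon/2. \]
Let $C$ be the constant for $\delta=\varepsilon/2$. A trefoil has $|\rho_0|=4/3$, and $\rho_0$ is additive. We can therefore choose $J_1,J_2,\dots$ satisfying~\eqref{eq:growth}, where each $J_j$ is a sum of an even number of trefoils, right-handed for odd $j$ and left-handed for even $j$. Put
\[ K_i=X_h(J_{2i-1},J_{2i}). \]

Let $K=a_1K_1\#\cdots\#a_sK_s$ and $n=\sum|a_i|$. The knot $-K_i$ is obtained from $-T$ using $-J_{2i-1}$ and $-J_{2i}$. Replace these two terms of the sequence by their inverses whenever $a_i<0$, which does not affect~\eqref{eq:growth}. Then Theorem~\ref{thm:general} applies to $K$. With Lemma~\ref{lem:exist}, it gives $g_4(K\#L)\ge(1-\varepsilon)n$ for every $(h.5)$-solvable $L$. By Lemma~\ref{lem:R}, each $K_i$ has Seifert genus two and $\gsm(K)\le n$.

For bipolarity we use the device of \cite[Section~3]{CHH13} and \cite[Proposition~2.6]{CMP21}. The knot $R(L,L')$ is a satellite of the smoothly slice knot $R(U,L')$ with companion $L$. It is also a satellite of the smoothly slice knot $R(L,U)$ with companion $L'$. By Proposition~\ref{prop:positive}, it is $(j+1)$-bipolar whenever $L$ is $j$-positive and $L'$ is $j$-negative. Since $J_{2i-1}$ is $0$-positive and $J_{2i}$ is $0$-negative, induction on~\eqref{eq:X} shows that $K_i$ is $h$-bipolar.

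If $L$ is slice, then $R(L,L')$ is concordant to $R(U,L')$ and so is slice. Hence the seed $X_h(U,U)$ is slice. Every $J_j$ has Arf invariant zero, so $K_i$ is $h$-solvable by (T3) and \cite[Proposition~3.1]{COT04}. The grope is constructed in Proposition~\ref{prop:grope}.
\end{proof}

\begin{remark}
The exterior of a null-homologous slice disc in $D^4\#g(S^2\times S^2)$ is an $(h,g)$-filling with $k=0$. So $(1-\varepsilon)\sum|a_i|$ is also a lower bound for the stabilizing number of $K$, in the sense of Conway and Nagel~\cite{CN20}.
\end{remark}

\section{The size of the surviving homology}\label{sec:size}

Throughout this section, $W$ is an $(h,g)$-filling of a knot $K$, and $\Gamma=\Gamma_j(W)$ for some $1\le j\le h$. We fix an admissible rank function on $\Q\Gamma$. Let $E_1,\dots,E_s\subset M_K$ be disjoint copies of the exteriors of knots $L_1,\dots,L_s$, each joined to the basepoint by a path, and let $E=\bigsqcup E_i$. Assume that each $\pi_1(E_i)\to\Gamma$ has abelian image and sends $\mu_{L_i}$ to an element $x_i\ne1$. Since $x_i$ has infinite order,
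\[ \cA:=H_1(E;\Q\Gamma)=\bigoplus_{i=1}^s\Q\Gamma\otimes_\Lambda\cA(L_i), \]
where $t$ acts as $x_i$ in the $i$th summand. The next proposition says that, up to an error of $g$, at least half of $\cA$ survives in $W$. It takes the place of the generating rank estimates in~\cite{Gil82,Cha08,CMP21}.

\begin{prop}\label{prop:half}
If $z_1,\dots,z_u$ lie in the kernel of $\cA\to H_1(W;\Q\Gamma)$, then
\[ \dim\bigl(\cA/\langle z_1,\dots,z_u\rangle\bigr)\ge\tfrac12\dim\cA-g. \]
\end{prop}

\begin{proof}
We build a matrix of intersection numbers and estimate its rank in two ways. Homology has $\Q\Gamma$ coefficients unless otherwise indicated, and $\lambda$ denotes the intersection pairing.

Each $L_i$ can be unknotted by crossing changes. These are realized by $\pm1$ surgeries on curves in $E_i$ having linking number zero with $L_i$. Let $Y_i$ be $E_i\times[0,1]$ with the corresponding $2$-handles attached to $E_i\times\{1\}$. Viewed upside down, $Y_i$ is obtained from $S^1\times D^2\times[0,1]$ by attaching $2$-handles along null-homologous, hence null-homotopic, curves. So $Y_i$ is homotopy equivalent to a wedge of a circle and one $2$-sphere for each handle, and $\pi_1(Y_i)=H_1(E_i)\cong\Z$. Put
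\[ Y=\bigsqcup Y_i,\qquad W'=W\cup_{E\times\{0\}}Y. \]
The map to $\Gamma$ extends over $\pi_1(W')$, since it is abelian on each $E_i$.

Let $l$ be the total number of handles. Their cores $\tau_1,\dots,\tau_l$ form a basis of the free module $H_2(W',W)=H_2(Y,E)$. The spheres just described form a basis $\xi_1,\dots,\xi_l$ of $H_2(Y)$. Each sphere consists of a cocore and a null-homotopy of its boundary in $S^1\times D^2\times[0,1]$, so after scaling by units we have $\lambda(\tau_a,\xi_b)=\delta_{ab}$. Let $D=(\lambda(\xi_a,\xi_b))$, so that $D^*=D$. Then $\xi_a$ maps to $\sum_bD_{ab}\tau_b$ in $H_2(Y,E)$. Since $H_1(Y)=0$, the exact sequence of $(Y,E)$ gives $\cA=\coker D$.

Choose a $u\times l$ matrix $Z$ over $\Q\Gamma$ with $\partial\bigl(\sum_bZ_{ab}\tau_b\bigr)=z_a$. Then
\[ \cA/\langle z_1,\dots,z_u\rangle=\coker\begin{pmatrix}D\\Z\end{pmatrix}. \]
As $z_a$ dies in $H_1(W)$, some class $\zeta_a\in H_2(W')$ maps to $\sum_bZ_{ab}\tau_b$ in $H_2(W',W)$. The $\xi_b$ are supported in the interior of $Y$, so $\lambda(\zeta_a,\xi_b)=Z_{ab}$.

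Because $\Gamma^{(h)}=1$, the $2k$ classes $\ell_a,\ell'_a$ of Definition~\ref{def:filling} give elements of $H_2(W)$. Their intersection matrix has the form $\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$, which is invertible over $\Q\Gamma$, and they are orthogonal to the $\xi_b$. Subtract $\Q\Gamma$-linear combinations of them from the $\zeta_a$ to make the $\zeta_a$ orthogonal to them too. This does not change $\lambda(\zeta_a,\xi_b)$. The intersection matrix of $\xi_1,\dots,\xi_l,\zeta_1,\dots,\zeta_u$ is now
\[ G=\begin{pmatrix}D&Z^*\\Z&A\end{pmatrix} \]
for some matrix $A$ over $\Q\Gamma$.

By Lemma~\ref{lem:betti} and the exact sequence of $(W',W)$, the space $H_2(W';\cK)$ has dimension at most $2g+2k+l$. The $\xi_a$ and $\zeta_a$ lie in the orthogonal complement of a nonsingular subspace of dimension $2k$. Hence $\rank_\cK G\le2g+l$. Now (A1), Lemma~\ref{lem:frobenius} and (A2) give
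\[
 2g+l\ \ge\ \rk G\ \ge\ 2\rk\begin{pmatrix}D\\Z\end{pmatrix}-\rk D
 \ =\ 2\bigl(l-\dim\cA/\langle z_1,\dots,z_u\rangle\bigr)-(l-\dim\cA).
\]
Rearranging proves the proposition.
\end{proof}

To repeat this argument one level deeper, we need the surviving classes to have order exactly $d$ in a single quotient of $\Gamma_{j+1}$. This is where (A3) is used.

\begin{prop}\label{prop:select}
Let $y_1,\dots,y_v$ be null-homologous loops in $E$ whose classes generate $\cA$, and let $e_1,\dots,e_v$ be their images in $B_j$. There is a subset $S\subset\{1,\dots,v\}$ with
\[ |S|\ge\tfrac12\dim\cA-g \]
and a $\Z\Gamma$-submodule $N\subset B_j$ such that $e_a$ has order exactly $d$ in $B_j/N$ for every $a\in S$.
\end{prop}

\begin{proof}
For a set $S$ of indices, let $B(S)\subset B_j$ be the $\Z\Gamma$-submodule generated by the $e_a$ with $a\in S$. Start with $S=\{1,\dots,v\}$. Suppose that $e_a\in pB(S)$ for some $a\in S$ and some prime $p$, say $e_a=p\sum_{b\in S}c_be_b$ with $c_b\in\Z\Gamma$. Then record the element
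\[ z=(1-pc_a)y_a-p\sum_{b\in S\smallsetminus\{a\}}c_by_b\in\cA \]
and delete $a$ from $S$. Repeat until no such $a$ and $p$ exist, and let $S$ denote the final set.

The recorded elements $z_1,\dots,z_u$, where $u=v-|S|$, die in $H_1(W;\Q\Gamma)=B_j\otimes\Q$. Let $X$ be the $u\times v$ matrix of their coefficients. The columns belonging to the deleted indices, taken in order of deletion, form an upper triangular matrix with diagonal entries of the form $1-pc$. By (A3), $\rk X\ge u$. Since $\coker X$ surjects onto $\cA/\langle z_1,\dots,z_u\rangle$, Proposition~\ref{prop:half} gives
\[ \tfrac12\dim\cA-g\le\dim\coker X\le v-u=|S|. \]

Let $N=dB(S)$ and $a\in S$. The order of $e_a$ modulo $N$ divides $d$. If it were smaller than $d$, then $(d/p)e_a\in dB(S)$ for some prime $p$ dividing $d$. As $B_j$ is torsion-free, this would give $e_a\in pB(S)$, contrary to the choice of $S$.
\end{proof}

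\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof}

The proof has two steps. First we show that a filling in which all the innermost meridians die must have large $g$. Then we use $\rho$-invariants to show that in any filling they can all be killed at small cost.

\begin{prop}\label{prop:survive}
Let $K$ be obtained, by any assignment of knots to the leaves, from a satellite tree of height $h$ whose top pattern has rank at least $m'$ and whose other patterns have rank at least $m\ge1$. Put $q=2/(\theta m)$. Let $W$ be an $(h,g)$-filling of $K$ in which the meridian of every level $h$ companion is trivial in $\Gamma_{h+1}(W)$. Then
\[ m'/2\le g\,(1+q+\dots+q^{h-1}). \]
\end{prop}

\begin{proof}
By (T2), the group of the exterior of a level $k$ companion maps into the abelian subgroup $B_k\subset\Gamma_{k+1}$. For $1\le k\le h$ we construct a set $S_k$ of level $k$ companions and a $\Z\Gamma_k$-submodule $N_k\subset B_k$, such that the meridian of each member of $S_k$ has order $d$ in $B_k/N_k$, and
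\begin{equation}\label{eq:recursion}
 |S_1|\ge m'/2-g,\qquad |S_{k+1}|\ge|S_k|/q-g.
\end{equation}

To begin, take $\Gamma=\Gamma_1\cong\Z$ with the rank function of Lemma~\ref{lem:cyclic}, and take $E=E_K$. By (T1), the module $\cA=\cA(K)$ is generated by the level $1$ meridians, and $\dim\cA\ge m'$. Proposition~\ref{prop:select} provides $S_1$ and $N_1$.

Suppose that $S_k$ and $N_k$ have been constructed, with $k<h$. If $S_k$ is empty, take $S_{k+1}$ empty and $N_{k+1}=0$. Otherwise let $\Gamma=\Gamma_{k+1}$. Since $N_k$ is an abelian normal subgroup of $\Gamma$, Proposition~\ref{prop:folner} gives an admissible rank function on $\Q\Gamma$. Let $E$ be the union of the exteriors of the members of $S_k$. The meridian of $L\in S_k$ maps to an element $x_L\in\Gamma$ of order $d$ in $\Gamma/N_k$, and in particular $x_L\ne1$. So the hypotheses of Section~\ref{sec:size} hold with $j=k+1$. By (T1), the module $\cA$ is generated by the meridians of the children of the members of $S_k$, and it surjects onto
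\[ \bigoplus_{L\in S_k}\bigl(\Q\Gamma/\Q\Gamma\,\Phi(x_L)\bigr)^m. \]
Thus $\dim\cA\ge\theta m|S_k|=2|S_k|/q$. Proposition~\ref{prop:select} provides $S_{k+1}$ and $N_{k+1}$.

By hypothesis every level $h$ meridian is zero in $B_h$, so $S_h$ is empty. From~\eqref{eq:recursion} we have $|S_k|\le q(g+|S_{k+1}|)$, and hence $m'/2-g\le|S_1|\le g(q+\dots+q^{h-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $u$ be the number of leaves of $T$, and put
\[ C=\delta^{-1}\max\bigl\{u,\ 4(m_0+1)+C_0\,c(R_T)\bigr\}, \]
with $C_0$ as in Theorem~\ref{thm:CG}. The knot $K$ is obtained from a sum of $n$ copies of $\pm T$. This tree has $nu$ leaves, its top pattern has rank at least $nm_0$, and its seed $R'$ has crossing number at most $n\,c(R_T)$. Say that a level $h$ companion has \emph{type $j$} if it is a copy of $J_j$.

Let $W$ be an $(h,g)$-filling of $K$. Since $\kappa\le m_0$, we may assume that $g\le m_0n$. By descending induction on $j=s,\dots,0$, we construct $(h,g_j)$-fillings $W_j$ of $K$ such that
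\begin{enumerate}[(a)]
\item $g_j\le g+\delta n\sum_{j<i\le s}2^{-i}$, and
\item all meridians of type greater than $j$ are trivial in $\Gamma_{h+1}(W_j)$.
\end{enumerate}
Take $W_s=W$. Given $W_j$ with $j\ge1$, let $\phi\colon\pi_1(M_K)\to\Gamma_{h+1}(W_j)$ be induced by inclusion. Let $n_i$ be the number of companions of type $i$ whose meridians have nontrivial image under $\phi$. By (b), (T3) and Proposition~\ref{prop:additivity},
\[ \rhot(M_K,\phi)=\rhot(M_{R'},\phi')+\sum_{i\le j}n_i\,\rho_0(J_i). \]
The $w_i$ are increasing, $\sum n_i\le nu$, and $g_j\le(m_0+1)n$ by (a). So Proposition~\ref{prop:upper} and Theorem~\ref{thm:CG} give
\[
 n_jw_j\le4(m_0+1)n+C_0\,c(R_T)\,n+nu\,w_{j-1}\le\delta Cn(1+w_{j-1}).
\]
By~\eqref{eq:growth}, it follows that $n_j\le2^{-j}\delta n$. Apply Lemma~\ref{lem:surgery} to these $n_j$ meridians, which are null-homologous, to obtain an $(h,g_j+n_j)$-filling $W_{j-1}$. Condition (a) holds for $W_{j-1}$. So does (b), because the map $\pi_1(W_j)\to\pi_1(W_{j-1})$ preserves the rational derived series. This completes the induction.

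In $\Gamma_{h+1}(W_0)$ all the level $h$ meridians are trivial. Proposition~\ref{prop:survive}, with $m'=nm_0$, gives $g_0\ge\kappa n$. Since $g_0\le g+\delta n$, we conclude that $g\ge(\kappa-\delta)n$.
\end{proof}

\section{Gropes of height $h+2$}\label{sec:gropes}

A grope of height one is an oriented surface with connected boundary. A grope of height $k+1$ is obtained by attaching gropes of height $k$ along a symplectic basis of curves on such a surface. A \emph{capped} grope has in addition discs, called caps, attached along symplectic bases of its top stage surfaces, and the rest is its \emph{body}. We follow the conventions of \cite{CK19} and \cite[Section~10]{CMP21}: capped gropes in $4$-manifolds are smooth and framed, and the only intersections allowed are between a cap and the body. In particular the body is embedded.

A \emph{capped grope concordance} between two knots is a capped grope in $S^3\times[0,1]$ whose bottom surface has these knots as its two boundary components. Let $\eta$ be an unknotted curve in the complement of a knot $P$. A \emph{satellite capped grope} for $(P,\eta)$ is a capped grope in $E_\eta\times[0,1]$, bounded by the zero-framed longitude of $\eta$ in $E_\eta\times\{0\}$, whose body misses $P\times[0,1]$ and whose caps are transverse to it. We use two known facts, both recalled in \cite[Section~10]{CMP21}.

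\begin{enumerate}
\item[(G1)] Every knot with Arf invariant zero bounds a capped grope of height two in $D^4$ \cite[Remark~8.14]{COT03}.
\item[(G2)] A satellite capped grope of height $k'$ for $(P,\eta)$ and a capped grope concordance of height $k$ between $L$ and $L'$ yield a capped grope concordance of height $k+k'$ between $P(L)$ and $P(L')$ \cite[Section~4.1]{CK19}.
\end{enumerate}

\begin{lem}\label{lem:grope}
If $L$ bounds a capped grope of height $k$ in $D^4$, then for every knot $L'$, the knot $R(L,L')$ bounds a capped grope of height $k+1$ in $D^4$.
\end{lem}

\begin{proof}
Let $P=R(U,L')$ and $\eta=\eta^+$. The longitude of $\eta$ bounds a disc in $E_\eta$ that meets $P$ in two points of opposite sign. Tubing along an arc of $P$ gives a genus one surface in $E_\eta\smallsetminus P$. Curves on this surface have linking number zero with $\eta$, so they are null-homotopic in the solid torus $E_\eta$. Push the surface into $E_\eta\times[0,1]$ and attach immersed caps transverse to $P\times[0,1]$. Correct their framings by boundary twists, and push all intersections among the caps down into the surface. The result is a satellite capped grope of height one for $(P,\eta)$.

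Removing a small ball centered on the bottom surface of the grope for $L$ gives a capped grope concordance of height $k$ from $L$ to $U$. By (G2), there is a capped grope concordance of height $k+1$ from $R(L,L')$ to $P$. Close it off with the smooth slice disc for $P$ from Lemma~\ref{lem:R}.
\end{proof}

\begin{prop}\label{prop:grope}
If $J^+$ has Arf invariant zero, then the knot $X_h(J^+,J^-)$ of~\eqref{eq:X}, and each of its positive multiples, bounds a smoothly embedded framed grope of height $h+2$ in $D^4$.
\end{prop}

\begin{proof}
By (G1) and Lemma~\ref{lem:grope}, $X_1$ bounds a capped grope of height three. If $X_k$ bounds a capped grope of height $k+2$, then so do its positive multiples, by boundary connected sum. Lemma~\ref{lem:grope} then gives a capped grope of height $k+3$ for $X_{k+1}=R(rX_k,rX_k)$. The proposition follows by induction, on discarding the caps.
\end{proof}

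This completes the proofs of Theorems~\ref{thm:norm} and~\ref{thm:main}.

\end{document}
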